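\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\cN}{{\cal N}}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ad}{{\dot\alpha}}
\newcommand{\pa}{\partial}
\newcommand{\intc}{\int \rd^8{\cal Z}\,}
\newcommand{\intf}{\int \rd^{12}{\cal Z}\,}
\newcommand{\cc}{{\rm c.c.}}

\begin{document}

\title{\bf Duality Rotations and the Complete\\ $\cN=2$ Born-Infeld Action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct in closed form the $\cN=2$ Born-Infeld action with partially broken $\cN=4$ supersymmetry, previously known through tenth order in the field strength. The field strength and the chiral Lagrangian are the first two moments of a density which obeys a linear integral equation. We prove, to all orders, that the action solves the $\cN=2$ duality equation and that it has six-dimensional super Poincar\'e symmetry off shell, including the broken Lorentz transformations. The moments give the unique local solution of the constraints of Bellucci, Ivanov and Krivonos. The action belongs to an infinite family of exact solutions of the duality equation, which also contains the model of Kuzenko and Theisen. In all these models, duality acts as a phase rotation of one chiral superfield.
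\end{abstract}

\section{Introduction}

A nonlinear theory of an abelian gauge field admits $U(1)$ duality rotations when its Lagrangian obeys a certain first order differential equation \cite{GZ1,GR,GZ2}. Kuzenko and Theisen \cite{KT1} found the corresponding conditions for $\cN=1$ and $\cN=2$ vector multiplets. For an $\cN=2$ action $S[W,\bar W]$, with $W$ the chiral field strength, the rotations are
\begin{equation}
\delta W=\lambda M~,\qquad \delta M=-\lambda W~,\qquad
\ri M\equiv 4\,\frac{\delta S}{\delta W}~,
\label{rot}
\end{equation}
and the condition is
\begin{equation}
{\rm Im}\intc \big(W^2+M^2\big)=0~.
\label{dual}
\end{equation}
They proved that eq.~(\ref{dual}) is solved by the action
\begin{equation}
S_{\rm KT}=\frac14\intc X+\cc~,\qquad X=X\bar D^4\bar X+\frac12W^2~,
\label{KT}
\end{equation}
where the constraint on $X$ is due to Ketov \cite{Ket}. This model reduces to the $\cN=1$ Born-Infeld (BI) theory \cite{CF} upon truncation to the $\cN=1$ vector multiplet.

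The $\cN=1$ BI action has a second, nonlinearly realized supersymmetry \cite{BG,RT}. Its proper $\cN=2$ counterpart should likewise describe the breaking $\cN=4\to\cN=2$, as for a D3-brane in six dimensions. The action (\ref{KT}) does not have this property. It was shown in \cite{KT2} that the shift symmetry of the two transverse scalars requires corrections, beginning with $W^3\Box\bar W^3$, and the first of them were computed with the help of (\ref{dual}).

Bellucci, Ivanov and Krivonos (BIK) \cite{BIK1,BIK2} approached the problem from the side of the broken supersymmetry. They embedded $W$ in an infinite linear $\cN=4$ multiplet of chiral superfields, imposed an infinite set of constraints, and solved the first few by iteration. They left open the problem of solving the whole set. Even the existence of a local solution is not evident, since the $n$-th constraint determines only $\Box^n$ of the $n$-th superfield, and further fermionic constraints must hold as well. BIK also conjectured that the complete action is duality invariant. After the work of \cite{BCFKR}, this was verified through order $W^{10}$ by Carrasco and Kallosh \cite{CK} and by Ivanov and Zupnik \cite{IZ}. To our knowledge these remain the strongest results on the problem (see \cite{K26,Dav} for recent accounts). Large classes of solutions of (\ref{dual}) can be generated with auxiliary superfields \cite{K13,Dav}, but that method does not tell which of them has a hidden supersymmetry. Component actions of brane type are also available \cite{BCKSV,Koz}, but they lack manifest off-shell supersymmetry.

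In this paper we find the complete action. It is defined, in terms of a chiral superfield $u$, by
\begin{equation}
\begin{gathered}
X_k=\int_0^u\rd s\,\frac{s^k}{k!}\,\rho(s)~,\qquad
\rho(s)=1-\sum_{m\ge0}\frac{s^m}{m!}\,\Box^m\bar D^4\bar X_{m+1}~,\\
W=X_0~,\qquad S_{\rm BI}=\frac14\intc X_1+\cc
\end{gathered}
\label{BI}
\end{equation}
For given $u$ the first line is a linear equation for $\rho$, and the relation $W=X_0$ is an invertible local change of variables. We prove the following statements.
\begin{itemize}
\item[(i)] $S_{\rm BI}$ solves the duality equation (\ref{dual}), and the rotations (\ref{rot}) act as $u\to e^{-\ri\lambda}u$. The same is true if each $\Box^m$ in (\ref{BI}) is multiplied by an arbitrary real constant.
\item[(ii)] $S_{\rm BI}$ is invariant off shell under eight hidden supersymmetries and two transverse translations. It is also invariant under eight Lorentz transformations in the coset $SO(1,5)/[SO(1,3)\times SO(2)]$, which were not part of the construction of \cite{BIK2}.
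\item[(iii)] The $X_k$ satisfy all the BIK constraints, bosonic and fermionic, and form their only local solution. Thus $S_{\rm BI}$ is the BIK action, and their conjecture holds.
\end{itemize}
Throughout, a superfield is called local if it is a formal power series in the fields and each order is a polynomial in the fields and their covariant derivatives, with constant coefficients. Our results hold to all orders in this sense. We do not study convergence, nor the field redefinition which should relate (\ref{BI}) to the component actions.

The paper is organized as follows. In section 2 we introduce the family of models and prove (i). In section 3 we specialize to the BI action, prove (ii) and (iii), and compare with the known perturbative results. Appendix A contains the operator identities used in section 3. In Appendix B we obtain to all orders the auxiliary superfield interaction which was computed to tenth order in \cite{IZ}.

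\section{$\cN=2$ duality rotations}

We use the conventions of \cite{KT1,BK} and set the coupling constant to one. Thus
\begin{equation}
\{D^i_\alpha,\bar D_{\ad j}\}=-2\ri\,\delta^i_j\,\pa_{\alpha\ad}~,\qquad
D^{ij}=D^{\alpha i}D^j_\alpha~,\qquad
D^4=\tfrac1{16}(D^{\underline1})^2(D^{\underline2})^2~,
\end{equation}
and $\Box=\pa^a\pa_a=-\frac12\pa^{\alpha\ad}\pa_{\alpha\ad}$. The chiral and full measures are $\int\rd^8{\cal Z}=\int\rd^4x\,D^4$ and $\int\rd^{12}{\cal Z}=\int\rd^8{\cal Z}\,\bar D^4$. The Bianchi identity is
\begin{equation}
D^{ij}W=\bar D^{ij}\bar W~,
\label{bianchi}
\end{equation}
and the equation of motion is the same relation for $M$. In eqs.~(\ref{rot}) and (\ref{dual}), $W$ is an unconstrained chiral superfield. We therefore do not impose (\ref{bianchi}) in this section.

\subsection{A family of nonlinear models}

Let $\kappa_0,\kappa_1,\dots$ be real constants, and put
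\begin{equation}
\Delta_m=\kappa_m\,\Box^m\bar D^4~.
\end{equation}
Sums over $m$ always run from $0$ to $\infty$. For chiral $\Phi$ and $\Psi$ we have
\begin{equation}
\intc\Phi\,\Delta_m\bar\Psi=\kappa_m\intf\Phi\,\Box^m\bar\Psi
=\Big(\intc\Psi\,\Delta_m\bar\Phi\Big)^*~.
\label{herm}
\end{equation}

Let $u$ be an unconstrained chiral superfield. Consider power series $g(s)$ in an auxiliary variable $s$, with chiral superfields as coefficients. Their moments
\begin{equation}
\mu_k(g)=\int_0^u\rd s\,\frac{s^k}{k!}\,g(s)~,\qquad k\ge0~,
\end{equation}
are defined by termwise integration and are chiral. We introduce the antilinear operator
\begin{equation}
(Kg)(s)=\sum_m\frac{s^m}{m!}\,\Delta_m\,\overline{\mu_{m+1}(g)}~,
\end{equation}
and two densities together with their moments,
\begin{equation}
\rho=(1+K)^{-1}1~,\qquad \sigma=(1-K)^{-1}1~,\qquad
X_k=\mu_k(\rho)~,\qquad Y_k=\mu_k(\sigma)~.
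\label{dens}
\end{equation}
Equivalently,
\begin{equation}
\rho(s)=1-\sum_m\frac{s^m}{m!}\,\Delta_m\bar X_{m+1}~,\qquad
\sigma(s)=1+\sum_m\frac{s^m}{m!}\,\Delta_m\bar Y_{m+1}~.
\label{dens2}
\end{equation}
The model is defined by
\begin{equation}
W=X_0~,\qquad S=\frac14\intc X_1+\cc
\label{model}
\end{equation}
The choice $\kappa_m=1$ for all $m$ gives (\ref{BI}).

To see that this defines a local functional of $W$, assign degree one to $s$, $u$ and $\bar u$, and degree zero to derivatives. The moment $\mu_k$ raises the degree by $k+1$, so the $m$-th term of $K$ raises it by $2m+2$. The geometric series for $(1\pm K)^{-1}1$ therefore have finitely many terms in each degree, and $X_k$ and $Y_k$ both begin with $u^{k+1}/(k+1)!$. In particular,
\begin{equation}
W=u-\tfrac12\,u\,\bar D^4\bar u^2+O(u^5)~.
\label{Wu}
\end{equation}
Iteration inverts this relation uniquely and gives $u$ as a local series in $W$ and $\bar W$. To cubic order, (\ref{Wu}) coincides with a change of variables found in \cite{BIK1}, eq.~(4.3).

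The moments obey simple quadratic identities. Define
\begin{equation}
\begin{aligned}
P(s)&=\int_0^s\rd t\,\rho(t)=s-\sum_m\frac{s^{m+1}}{(m+1)!}\,\Delta_m\bar X_{m+1}~,\\
Q(s)&=\int_0^s\rd t\,\sigma(t)=s+\sum_m\frac{s^{m+1}}{(m+1)!}\,\Delta_m\bar Y_{m+1}~,
\end{aligned}
\label{PQ}
\end{equation}
so that $P(u)=X_0$ and $Q(u)=Y_0$. Integrating the $s$-derivatives of $\frac12P^2$, $\frac12Q^2$ and $PQ$ from $0$ to $u$, we get
\begin{align}
\tfrac12X_0^2&=X_1-\sum_mX_{m+1}\Delta_m\bar X_{m+1}~,\label{XX}\\
\tfrac12Y_0^2&=Y_1+\sum_mY_{m+1}\Delta_m\bar Y_{m+1}~,\label{YY}\\
X_0Y_0&=X_1+Y_1+\sum_m\big(X_{m+1}\Delta_m\bar Y_{m+1}-Y_{m+1}\Delta_m\bar X_{m+1}\big)~.\label{XY}
\end{align}
By (\ref{XX}), the action can also be written as
\begin{equation}
S=\Big(\frac18\intc W^2+\cc\Big)+\frac12\sum_m\kappa_m\intf X_{m+1}\Box^m\bar X_{m+1}~.
\label{full}
\end{equation}

For $\kappa_m=\delta_{m0}$, eq.~(\ref{XX}) is the constraint in (\ref{KT}), and $S=S_{\rm KT}$. In general, $\kappa_m$ first enters (\ref{full}) through the term $W^{m+2}\Box^m\bar W^{m+2}$, so different sequences give different actions.

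Every model with $\kappa_0=1$ reduces to the $\cN=1$ BI theory. Indeed, when the $\cN=1$ chiral scalar in $W$ is set to zero, $W$ is linear and homogeneous in $\theta_{\underline2}$ in chiral coordinates, and so $W^3=0$. Since $W$ equals $u$ times an invertible factor, $u^3=0$. The moment $X_k$ contains the factor $u^{k+1}$ and hence vanishes for $k\ge2$. Then (\ref{XX}) becomes (\ref{KT}), whose reduction is the $\cN=1$ BI action \cite{KT1}.

\subsection{Solution of the duality equation}

For any real $\kappa_m$, the action (\ref{model}) solves eq.~(\ref{dual}), and its dual field strength is
\begin{equation}
\ri M=Y_0~.
\label{M}
\end{equation}

We first prove (\ref{M}). Under an arbitrary variation of $u$ and $\bar u$,
\begin{equation}
\delta X_k=\frac{u^k}{k!}\,\rho(u)\,\delta u+\mu_k(\delta\rho)~,\qquad
\delta\rho(s)=-\sum_m\frac{s^m}{m!}\,\Delta_m\delta\bar X_{m+1}~.
\label{lin}
\end{equation}
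Consider the series
\begin{equation}
h(s)=Y_0-Q(s)\equiv\sum_{k\ge0}h_k\,\frac{s^k}{k!}~.
\end{equation}
It satisfies $h(u)=0$ and $h'=-\sigma$, so integration by parts in $s$ gives $\mu_m(h)=Y_{m+1}$. Multiply the first equation in (\ref{lin}) by $h_k$ and sum over $k$. The term with $\delta u$ drops out because $h(u)=0$, and we are left with
\begin{equation}
\sum_kh_k\,\delta X_k=\mu_0(h\,\delta\rho)=-\sum_mY_{m+1}\Delta_m\delta\bar X_{m+1}~.
\end{equation}
Reading off the $h_k$ from (\ref{PQ}), we find
\begin{equation}
\delta X_1=Y_0\,\delta W+\sum_m\big(Y_{m+1}\Delta_m\delta\bar X_{m+1}-\delta X_{m+1}\Delta_m\bar Y_{m+1}\big)~.
\end{equation}
By (\ref{herm}), the chiral integral of the sum is purely imaginary. Therefore $\delta S=\frac14\intc Y_0\,\delta W+\cc$, which is (\ref{M}).

Next, apply $\mu_1$ to the identity $\sigma-\rho=\sigma(1-\rho)+\rho(\sigma-1)$ and use (\ref{dens2}). The result is
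\begin{equation}
Y_1-X_1=\sum_m(m+1)\big(Y_{m+1}\Delta_m\bar X_{m+1}+X_{m+1}\Delta_m\bar Y_{m+1}\big)~.
\label{diff}
\end{equation}
By (\ref{herm}), the sums in (\ref{XX}), (\ref{YY}) and (\ref{diff}) all have real chiral integrals. It follows that
\begin{equation}
{\rm Im}\intc\big(W^2+M^2\big)={\rm Im}\intc\big(X_0^2-Y_0^2\big)
=2\,{\rm Im}\intc\big(X_1-Y_1\big)=0~.
\end{equation}
This proves (\ref{dual}). By the general argument of \cite{GZ2,KT1}, each of these models is then also self-dual under Legendre transformation.

It remains to identify the duality rotations. Let $u'=e^{\ri\alpha}u$, and mark by a prime the objects built from $u'$. With $(Rg)(s)=e^{-\ri\alpha}g(e^{-\ri\alpha}s)$, a change of integration variable gives $\mu_k'(Rg)=e^{\ri k\alpha}\mu_k(g)$, and hence $K'R=RK$. Since $R\,e^{\ri\alpha}=1$ and $K$ is antilinear,
\begin{equation}
\rho'=R\,(\rho\cos\alpha+\ri\sigma\sin\alpha)~,\qquad
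\sigma'=R\,(\sigma\cos\alpha+\ri\rho\sin\alpha)~.
\end{equation}
Taking moments, we obtain
\begin{equation}
X_k'\pm Y_k'=e^{\ri(k\pm1)\alpha}\,(X_k\pm Y_k)~.
\label{phase}
\end{equation}
For $k=0$ this says $W'\pm\ri M'=e^{\pm\ri\alpha}(W\pm\ri M)$, which is the finite form of (\ref{rot}) with $\lambda=-\alpha$. Statement (i) is proved.

\section{$\cN=2$ BI action}

From now on $\kappa_m=1$, and $W$ obeys the Bianchi identity (\ref{bianchi}). The equation of motion is not used. It is convenient to extend the sequence $X_k$ to negative $k$ by
\begin{equation}
X_{-1-m}=\delta_{m0}-(-\Box)^m\bar D^4\bar X_{m+1}~,\qquad m\ge0~.
\label{neg}
\end{equation}

\subsection{Hidden symmetries}

We collect the parameters of the broken symmetries in the chiral superfield
\begin{equation}
f=c+\theta^\alpha_i\eta^i_\alpha+b_a\,y^a~,\qquad
y^a=x^a+\ri\,\theta_i\sigma^a\bar\theta^i~,
\label{f}
\end{equation}
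where $c$, $\eta^i_\alpha$ and $b_a$ are complex constants. It satisfies
\begin{equation}
D^i_\alpha D^j_\beta f=\pa_aD^i_\alpha f=\pa_a\pa_bf=0~.
\label{fprop}
\end{equation}
With $f$ we associate the operators
\begin{equation}
T=\bar f\,\Box-\frac\ri2(\bar D^\ad_i\bar f)\,\pa_{\alpha\ad}D^{\alpha i}~,\qquad
v=\bar b^a\pa_a~,\qquad T_k=T-2(k+1)\,v~.
\label{T}
\end{equation}
The $T_k$ are of second order and annihilate constants. In Appendix A we show that they preserve chirality and that, for any chiral $\Phi$,
\begin{align}
\Box^m\bar D^4(\bar f\bar\Phi)&=T_{-1-m}\,\Box^{m-1}\bar D^4\bar\Phi~,\qquad m\ge1~,\label{I1}\\
\bar D^4(\bar f\bar W)&=T_{-1}W~,\label{I2}\\
\Box^m\bar D^4\,\bar T_{m+1}\bar\Phi&=f\,\Box^{m+1}\bar D^4\bar\Phi~,\qquad m\ge0~,\label{I3}\\
D^{ij}\,T_0\Phi&=\bar D^{ij}(\bar fD^4\Phi)~.\label{I4}
\end{align}

The precise form of statement (ii) is as follows. The transformation
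\begin{equation}
\delta W=f\,(1-\bar D^4\bar X_1)-T_0X_1
\label{dW}
\end{equation}
preserves the Bianchi identity and changes the Lagrangian of $S_{\rm BI}$ by a total derivative. On the composite superfields it induces
\begin{align}
\delta X_k&=fX_{k-1}-T_kX_{k+1}~,\qquad k\in\mathbb Z~,\label{dX}\\
\delta u&=f+2u\,\bar b^a\pa_au-\bar f\,\pa^au\,\pa_au
+\frac\ri2(\bar D^\ad_i\bar f)(\pa_{\alpha\ad}u)\,D^{\alpha i}u~.\label{du}
\end{align}
The last two terms in (\ref{du}) equal $u\,Tu-\frac12Tu^2$, so $\delta u$ is chiral. For $b_a=0$, eqs.~(\ref{dW}) and (\ref{dX}) are the linear transformations postulated in \cite{BIK2}. What has to be shown is that the composites (\ref{BI}) realize them.

We begin with the Bianchi identity. Eq.~(\ref{I4}), its conjugate and $D^{ij}f=0$ give
\begin{equation}
D^{ij}\delta W=-D^{ij}(f\bar D^4\bar X_1)-D^{ij}T_0X_1
=-\bar D^{ij}\bar T_0\bar X_1-\bar D^{ij}(\bar fD^4X_1)=\bar D^{ij}\delta\bar W~.
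\end{equation}

To prove (\ref{dX}) and (\ref{du}), we regard (\ref{du}) and eq.~(\ref{dX}) with $k\ge0$ as a trial variation of $u,X_0,X_1,\dots$. We will show that it preserves the defining equations (\ref{BI}), and that only one variation with the given $\delta W$ does so.

The trial variation extends to negative $k$ in the form (\ref{dX}). Indeed, from (\ref{neg}),
\begin{equation}
\delta X_{-1-m}=-(-\Box)^m\bar D^4(\bar f\bar X_m)+(-\Box)^m\bar D^4\,\bar T_{m+1}\bar X_{m+2}~.
\end{equation}
The first term equals $-T_{-1-m}X_{-m}$, by (\ref{I1}) for $m\ge1$ and by (\ref{I2}) for $m=0$. The second equals $fX_{-2-m}$, by (\ref{I3}).

We now rewrite the defining equations. Introduce the shifted multiplet
\begin{equation}
E_k(s)=\sum_{j\ge0}\frac{(-s)^j}{j!}\,X_{k-j}~,
\end{equation}
which obeys $E_k(0)=X_k$, $\pa_sE_k=-E_{k-1}$ and $E_{-1}=\rho$. Repeated integration by parts gives
\begin{equation}
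X_k-\mu_k(\rho)=\sum_{j=0}^k\frac{u^{k-j}}{(k-j)!}\,E_j(u)~.
\end{equation}
Hence the first line of (\ref{BI}) is equivalent to\footnote{Shifting a linear multiplet by a field dependent group element and setting some of its components to zero is a standard way to pass to a nonlinear realization \cite{IK,Iv}. Here the shift is generated by the holomorphic central charge alone, which keeps chirality manifest. The use of central charge coordinates in this problem was suggested in \cite{BIK2}.}
\begin{equation}
E_k(u)=0~,\qquad k\ge0~.
\label{E}
\end{equation}
On a solution of (\ref{E}), the relation $\pa_sE_k=-E_{k-1}$ implies
\begin{equation}
E_k(s)=\frac{(u-s)^{k+1}}{(k+1)!}\,\rho(u)+O\big((u-s)^{k+2}\big)~,\qquad k\ge-1~.
\label{zero}
\end{equation}
Using (\ref{dX}) and $T_{k-j}=T_k+2jv$, we find that the trial variation of (\ref{E}) is
\begin{equation}
\delta\big[E_k(u)\big]=\Big[(f-\delta u)\,E_{k-1}(s)-T_kE_{k+1}(s)+2s\,vE_k(s)\Big]_{s=u}~,
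\label{dE}
\end{equation}
where the derivatives act at fixed $s$. The three terms contain at most zero, two and one derivatives, respectively. By (\ref{zero}), the series on which they act have zeros of order $k$, $k+2$ and $k+1$ at $s=u$. Each term therefore vanishes for $k\ge1$. For $k=0$, the right-hand side of (\ref{dE}) is
\begin{equation}
\rho(u)\Big\{f-\delta u-\bar f\,\pa^au\,\pa_au
+\frac\ri2(\bar D^\ad_i\bar f)(\pa_{\alpha\ad}u)D^{\alpha i}u+2u\,vu\Big\}~,
\end{equation}
and it vanishes by (\ref{du}).

The trial variation thus solves the linearized equations (\ref{lin}), with $\delta X_0$ given by (\ref{dW}). So does the variation induced by (\ref{dW}). Their difference solves (\ref{lin}) with $\delta X_0=0$. Suppose that $p$ is the lowest degree which occurs in the $\delta X_k$ of this difference. Then $\delta\rho$ has degree at least $p$, the equation with $k=0$ shows that $\delta u$ has degree at least $p+1$, and the equations with $k\ge1$ show that every $\delta X_k$ has degree at least $p+2$. This is a contradiction. Hence all the $\delta X_k$ of the difference vanish, and then so does its $\delta u$. Eqs.~(\ref{dX}) and (\ref{du}) are proved.

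Invariance of the action now follows from (\ref{dX}) with $k=1$. The conjugates of (\ref{I2}) and of (\ref{I3}) with $m=0$ give
\begin{equation}
D^4\delta X_1=D^4(fW)-D^4T_1X_2=\bar T\,\bar W-\bar f\,\Box D^4X_2~.
\end{equation}
Both terms are total space-time derivatives, because of (\ref{fprop}).

Finally we compute the algebra. By (\ref{dX}),
\begin{equation}
\delta_1\delta_2W=f_1f_2X_{-2}-f_2T^{(1)}_{-1}W-T_0^{(2)}(f_1W)+T^{(2)}_0T^{(1)}_1X_2~.
\end{equation}
The first term is symmetric in the two sets of parameters, and so is the last one by eq.~(\ref{TT}). Therefore $[\delta_1,\delta_2]W=(L_{12}-L_{21})W$, where
\begin{align}
L_{12}={}&2\big(\bar f_1\,b_2^a-f_2\,\bar b_1^a\big)\pa_a-2\,\bar b_1\cdot b_2\nonumber\\
&-\frac\ri2(\bar D^\ad_i\bar f_1)\Big((b_2)_{\alpha\ad}D^{\alpha i}+(D^{\alpha i}f_2)\,\pa_{\alpha\ad}\Big)~.
\end{align}
This is a field independent operator of first order. It preserves chirality, so its meaning can be read off at $\bar\theta=0$ in the coordinates $(y,\theta)$. The pairs $(\eta,\eta)$ and $(c,b)$ give a translation, and $(\eta,b)$ gives a manifest supersymmetry transformation. The pairs $(c,c)$ and $(c,\eta)$ commute. The pair $(b,b)$ gives a four-dimensional Lorentz transformation together with a $U(1)$ rotation, under which $W$ and $\theta$ have charges $1$ and $\frac12$. The manifest symmetries in turn act on $f$ as they do on $W$.

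For $b_a=0$ this is the centrally extended $\cN=4$ superalgebra of \cite{BIK1,BIK2}, that is, the six-dimensional $(2,0)$ supersymmetry algebra. The parameters $b_a$ complete $SO(1,3)\times U(1)$ to the six-dimensional Lorentz group. The two extra directions are spacelike: by (\ref{dX}), the generators $Z$ and $\bar Z$ associated with $c$ and $\bar c$ obey $(Z\bar Z+\Box)X_k=0$. This completes the proof of (ii).

\subsection{Solution of the BIK constraints}

The notation of \cite{BIK2} is related to ours by
\begin{equation}
{\cal A}_n=2^{n+1}X_{n+1}~,\qquad \Box_{\rm BIK}=-2\,\Box~,\qquad S_{\rm BIK}=8\,S~.
\end{equation}
There the $X_k$ with $k\ge1$ are at first independent chiral superfields, which transform by (\ref{dX}) with $b_a=0$. The basic constraint, eqs.~(4.2) and (4.3) of \cite{BIK2}, is
\begin{equation}
\phi_0\equiv\sum_{k\in\mathbb Z}(-1)^kX_kX_{-k}
=W^2-2X_1+2\sum_mX_{m+1}\Box^m\bar D^4\bar X_{m+1}=0~.
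\label{phi0}
\end{equation}
The remaining constraints are its repeated variations. Those generated by $\bar c$ are, up to normalization,
\begin{equation}
\phi_n\equiv\sum_{k\in\mathbb Z}\sum_{j=0}^n(-1)^{k+j}\binom nj
\big(\Box^{n-j}X_{n+k}\big)\big(\Box^jX_{-k}\big)=0~,
\label{phin}
\end{equation}
and the fermionic constraints are generated from these by $\bar\eta$.

The moments (\ref{BI}) satisfy all of them. Eq.~(\ref{phi0}) is just (\ref{XX}), so it holds identically in $W$. Its repeated variations under (\ref{dW}) then vanish too. By subsect.~3.1 these variations can be computed from the linear law (\ref{dX}), and so they are exactly the remaining constraints.

The solution is unique among local series in which $X_k$ starts at order $k+1$ or higher, which is the class considered in \cite{BIK2,IZ}. The only term of $\phi_n$ linear in the superfields comes from the constant in $X_{-1}$ and equals $-2\Box^nX_{n+1}$. Suppose that two solutions first differ at order $p$. The bilinear terms in $\phi_n$ agree at that order, so $\Box^n$ annihilates the order $p$ difference of the two expressions for $X_{n+1}$. In momentum space $\Box$ multiplies this difference by minus the square of the total momentum, which is a nonzero polynomial off shell. Hence the difference vanishes for every $n$, a contradiction. This proves (iii).

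For explicit calculations one may eliminate $u$ altogether. Differentiate $P(s)\int_0^s\rd t\,t^k\rho(t)/k!$ with respect to $s$ and integrate from $0$ to $u$. As in the derivation of (\ref{XX}), this gives
\begin{equation}
(k+2)X_{k+1}=WX_k+\sum_m\left[\binom{k+m}{k}+\binom{k+m+1}{k}\right]
X_{k+m+1}\,\Box^m\bar D^4\bar X_{m+1}
\label{rec}
\end{equation}
for all $k\ge0$. This recursion determines the $X_k$ without inverting any differential operator. Its cases $k=1,2,3$ are eqs.~(A.1), (A.4) and (A.5) of \cite{BIK2}, which were proposed there as candidates for an algebraic form of the constraints and checked at low orders.

\subsection{Comparison with perturbation theory}

Put $a_m=\Box^m\bar D^4\bar X_{m+1}$ and $r=1-a_0$. Eliminating $u$ from (\ref{BI}), we get
\begin{equation}
\begin{aligned}
X_1&=\frac{W^2}{2r}+\frac{a_1W^3}{6r^3}+\frac{a_2W^4}{24}+O(W^{10})~,&\qquad
X_3&=\frac{W^4}{24r^3}+O(W^8)~,\\
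X_2&=\frac{W^3}{6r^2}+\frac{a_1W^4}{8}+O(W^9)~,&
X_4&=\frac{W^5}{120}+O(W^7)~.
\end{aligned}
\end{equation}
We substitute these expressions in (\ref{full}). The terms without $\Box$ add up to $S_{\rm KT}$. With the abbreviation $\Omega=\bar D^4\bar W^2$, the result is
\begin{align}
S_{\rm BI}=S_{\rm KT}+\intf\bigg\{&\frac1{72}W^3\Box\bar W^3+\frac1{1152}W^4\Box^2\bar W^4
+\frac1{28800}W^5\Box^3\bar W^5\nonumber\\
&+\frac1{36}\,\Omega W^3\,\Box(\bar\Omega\bar W^3)\nonumber\\
&+\Big[\Big(\frac{\Omega+\Omega^2}{48}+\frac{\bar D^4(\bar\Omega\bar W^2)}{72}\Big)W^3\Box\bar W^3+\cc\Big]\nonumber\\
&+\Big[\frac{W^4}{576}\Big(\Omega\,\Box^2\bar W^4+(\Box\bar W^3)\,\Box\bar D^4\bar W^3\Big)+\cc\Big]\bigg\}
\end{align}
up to terms of order $W^{12}$. Through eighth order this is the action of \cite{KT2,BIK2}. The tenth order terms agree with eq.~(2.32) of \cite{IZ}, where the action is twice ours and $\Box$ has the opposite sign.

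\appendix

\section{Operator identities}

Here we derive eqs.~(\ref{I1})--(\ref{I4}). For a chiral $\Phi$, the algebra of covariant derivatives gives
\begin{equation}
\bar D_{\ad i}(D^i)^2\Phi=4\ri\,\pa_{\alpha\ad}D^{\alpha i}\Phi~,\qquad
(\bar D_i)^2(D^i)^2\Phi=16\,\Box\Phi\qquad\mbox{(no sum over $i$)}~.
\label{A1}
\end{equation}
These relations use only $\bar D_{\ad i}\Phi=0$ for the given value of $i$. They imply
\begin{equation}
\bar D^4D^4\Phi=\Box^2\Phi~,\qquad \bar D^{ij}D^4\Phi=\Box D^{ij}\Phi~,\qquad D^4W=\Box\bar W~,
\label{A2}
\end{equation}
where the last equation also uses (\ref{bianchi}).

By (\ref{fprop}), at most one derivative can act on $\bar f$ in $\bar D^4(\bar fD^4\Phi)$. For each $i$ and any bosonic $\Psi$ we have $(\bar D_i)^2(\bar f\Psi)=\bar f(\bar D_i)^2\Psi-2(\bar D_i^\ad\bar f)\bar D_{\ad i}\Psi$. Together with (\ref{A1}), this gives $\bar D^4(\bar fD^4\Phi)=T\Box\Phi$. Moreover $[\Box,T]=2v\Box$, again by (\ref{fprop}). Therefore
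\begin{equation}
T_k\Box=\Box\,T_{k+1}~,\qquad
\bar D^4(\bar fD^4\Phi)=T_{-1}\Box\Phi=\Box\,T_0\Phi~.
\label{A3}
\end{equation}

Each relation we need is an identity between matrices of differential operators with polynomial coefficients. They act on the components of an arbitrary (anti)chiral superfield or, in the case of (\ref{I2}), on those of the real prepotential $V_{ij}$ in $W=\bar D^4D^{ij}V_{ij}$ \cite{Mez}. The ring of scalar differential operators with polynomial coefficients has no zero divisors. An overall factor $\Box$ may therefore be cancelled on the left or on the right. In particular, (\ref{A3}) shows that $T$, and hence every $T_k$, preserves chirality.

To get (\ref{I1}), replace $\Phi$ by $\bar D^4\bar\Phi$ in (\ref{A3}) and apply $\Box^m$:
\begin{equation}
\Box^m\bar D^4(\bar f\,\Box^2\bar\Phi)=T_{-1-m}\,\Box^{m-1}\bar D^4\,\Box^2\bar\Phi~.
\end{equation}
Then cancel $\Box^2$ on the right. To get (\ref{I2}), set $\Phi=W$ in (\ref{A3}). This gives $\bar D^4(\bar f\,\Box\bar W)=T_{-1}\Box W$, and we cancel $\Box$ on the right.

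For (\ref{I3}), replace $\Phi$ by $\Box^{m+1}\Phi$ in (\ref{A3}) and conjugate:
\begin{equation}
\Box^{m+2}\,\bar T_{m+1}\bar\Phi=D^4\big(f\,\Box^{m+1}\bar D^4\bar\Phi\big)~.
\end{equation}
The superfield in parentheses is chiral. Apply $\bar D^4$, use (\ref{A2}), and cancel $\Box^2$ on the left. For (\ref{I4}), apply $D^{ij}$ to (\ref{A3}). The conjugate of the second relation in (\ref{A2}) gives $\Box D^{ij}T_0\Phi=\Box\bar D^{ij}(\bar fD^4\Phi)$, and we cancel $\Box$ on the left.

Finally, (\ref{A3}) and the conjugate of (\ref{I3}) with $m=0$ yield
\begin{equation}
\Box\,T_0^{(2)}T_1^{(1)}\Phi=\bar D^4\big(\bar f_2\,D^4T_1^{(1)}\Phi\big)
=\bar D^4\big(\bar f_2\bar f_1\,\Box D^4\Phi\big)~.
\label{TT}
\end{equation}
Thus $T_0^{(2)}T_1^{(1)}\Phi$ is symmetric under $1\leftrightarrow2$.

\section{$\cN=2$ BI action and auxiliary superfields}

In the formulation of \cite{K13,IZ}, a duality invariant model is obtained by eliminating an unconstrained chiral superfield $U$ from
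\begin{equation}
S[W,U]=\Big(\frac18\intc\big(4WU-W^2-2U^2\big)+\cc\Big)+I[U,\bar U]~,
\label{aux}
\end{equation}
where $I$ is invariant under phase rotations of $U$. For the models of section 2, and in particular for the BI action, the interaction is
\begin{equation}
I=\frac14\sum_m\kappa_m\intf\Big(X_{m+1}\Box^m\bar X_{m+1}+Y_{m+1}\Box^m\bar Y_{m+1}\Big)~,\qquad
U=\frac12(X_0+Y_0)~.
\label{I}
\end{equation}
Since $U=u+O(u^3)$, these equations define $I$ as a local functional of $U$.

To prove this, note first that the integrand of $I$ is diagonal in the combinations $X_{m+1}\pm Y_{m+1}$. By (\ref{phase}), $I$ is then invariant under $U\to e^{\ri\alpha}U$. Next, evaluate (\ref{aux}) at $W=X_0$. There $4WU-W^2-2U^2=\frac12X_0^2+X_0Y_0-\frac12Y_0^2$. We insert eqs.~(\ref{XX})--(\ref{XY}), and drop the sum in (\ref{XY}) because its chiral integral is imaginary. The bilinear part of (\ref{aux}) becomes $S-I$, with $S$ the action (\ref{model}). Hence, identically in $u$,
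\begin{equation}
S[W,U]\Big|_{W=X_0,\ U=\frac12(X_0+Y_0)}=S~.
\label{same}
\end{equation}
At this point $4\,\delta S[W,U]/\delta W=2U-W=Y_0$, which by (\ref{M}) is also $4\,\delta S/\delta W$. The terms with $\delta W$ therefore cancel in the variation of (\ref{same}). Since $\delta U$ is arbitrary, $\delta S[W,U]/\delta U=0$. The equation of motion for $U$ has the form $U=W+O(U^3)$, so it has just one iterative solution. This solution is $U=\frac12(X_0+Y_0)$, and by (\ref{same}) its substitution in (\ref{aux}) gives the action (\ref{model}).

\begin{thebibliography}{99}

\bibitem{GZ1} M.~K.~Gaillard and B.~Zumino, Nucl. Phys. B193 (1981) 221.

\bibitem{GR} G.~W.~Gibbons and D.~A.~Rasheed, Nucl. Phys. B454 (1995) 185, hep-th/9506035.

\bibitem{GZ2} M.~K.~Gaillard and B.~Zumino, hep-th/9712103.

\bibitem{KT1} S.~M.~Kuzenko and S.~Theisen, ``Supersymmetric duality rotations,'' JHEP 03 (2000) 034, hep-th/0001068.

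\bibitem{Ket} S.~V.~Ketov, Nucl. Phys. B553 (1999) 250, hep-th/9812051.

\bibitem{CF} S.~Cecotti and S.~Ferrara, Phys. Lett. B187 (1987) 335.

\bibitem{BG} J.~Bagger and A.~Galperin, Phys. Rev. D55 (1997) 1091, hep-th/9608177.

\bibitem{RT} M.~Ro\v cek and A.~A.~Tseytlin, Phys. Rev. D59 (1999) 106001, hep-th/9811232.

\bibitem{KT2} S.~M.~Kuzenko and S.~Theisen, ``Nonlinear self-duality and supersymmetry,'' Fortsch. Phys. 49 (2001) 273, hep-th/0007231.

\bibitem{BIK1} S.~Bellucci, E.~Ivanov and S.~Krivonos, ``$N=2$ and $N=4$ supersymmetric Born-Infeld theories from nonlinear realizations,'' Phys. Lett. B502 (2001) 279, hep-th/0012236.

\bibitem{BIK2} S.~Bellucci, E.~Ivanov and S.~Krivonos, ``Towards the complete $N=2$ superfield Born-Infeld action with partially broken $N=4$ supersymmetry,'' Phys. Rev. D64 (2001) 025014, hep-th/0101195.

\bibitem{BCFKR} J.~Broedel, J.~J.~M.~Carrasco, S.~Ferrara, R.~Kallosh and R.~Roiban, Phys. Rev. D85 (2012) 125036, arXiv:1202.0014.

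\bibitem{CK} J.~J.~M.~Carrasco and R.~Kallosh, ``Hidden supersymmetry may imply duality invariance,'' arXiv:1303.5663.

\bibitem{IZ} E.~A.~Ivanov and B.~M.~Zupnik, ``Self-dual $\cN=2$ Born-Infeld theory through auxiliary superfields,'' JHEP 05 (2014) 061, arXiv:1312.5687.

\bibitem{K26} S.~M.~Kuzenko, ``Nonlinear self-duality for arbitrary spin, superspin, and supersymmetry type,'' arXiv:2602.04336.

\bibitem{Dav} A.~Davgadorj, ``Compensator-free $\cN=2$ extension of ModMax and scalar propagation,'' arXiv:2610.23447.

\bibitem{K13} S.~M.~Kuzenko, ``Duality rotations in supersymmetric nonlinear electrodynamics revisited,'' JHEP 03 (2013) 153, arXiv:1301.5194.

\bibitem{BCKSV} E.~Bergshoeff, F.~Coomans, R.~Kallosh, C.~S.~Shahbazi and A.~Van Proeyen, JHEP 08 (2013) 100, arXiv:1303.5662.

\bibitem{Koz} N.~Kozyrev, JHEP 08 (2019) 136, arXiv:1812.09286.

\bibitem{BK} I.~L.~Buchbinder and S.~M.~Kuzenko, {\it Ideas and Methods of Supersymmetry and Supergravity}, IOP, Bristol, 1998.

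\bibitem{IK} E.~A.~Ivanov and A.~A.~Kapustnikov, J. Phys. A11 (1978) 2375.

\bibitem{Iv} E.~Ivanov, ``Superbranes and super Born-Infeld theories as nonlinear realizations,'' hep-th/0105210.

\bibitem{Mez} L.~Mezincescu, Dubna preprint JINR-P2-12572 (1979).

\end{thebibliography}

\end{document}
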